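\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\TRL{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}

\begin{document}

\title{Geodesics between totally real submanifolds and log-convexity of the $J$-volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lotay and Pacini defined geodesics in the space $\TRL$ of totally real submanifolds of a complex manifold, and proved that the $J$-volume is convex along them for K\"ahler metrics with $\Ric\leq 0$. We solve the boundary value problem for these geodesics in every dimension: locally near every point of $\TRL$, and globally for submanifolds of a Stein manifold which are spacelike for a holomorphic quadratic form. The regularity we obtain is finite and optimal.

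The logarithm of the $J$-volume is convex along geodesics if and only if $\Ric\leq0$. This yields minimization and uniqueness theorems for minimal Lagrangians within each spacelike class. Compact K\"ahler--Einstein examples show that both fail on the whole of $\TRL$, in every dimension $n\geq2$.
\end{abstract}

\section{Introduction}

Let $(M,J)$ be a complex manifold of complex dimension $n$ and let $L$ be a compact, connected, oriented $n$-manifold. An immersion $\iota:L\to M$ is \textit{totally real} if none of its tangent spaces contains a complex line. Fixing a homotopy class of such immersions and dividing by orientation-preserving reparametrizations gives an infinite-dimensional space $\TRL$.

Lotay and Pacini \cite{LP} found a natural connection on $\TRL$. Its geodesics are the solutions of
\begin{equation}\label{eq:geod}
\frac{\partial\iota_t}{\partial t}=J\iota_{t*}X,
\end{equation}
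where $X$ is a fixed vector field on $L$. They proved that, if $M$ is K\"ahler with $\Ric\leq0$, the $J$-volume functional $\Vol_J$ is convex along smooth geodesics \cite[Theorem 5.10]{LP}.

That theorem compares two submanifolds only when a geodesic joins them. In \cite{LP} the initial value problem is solved for real analytic data, while the boundary value problem is solved only for nested Jordan curves in $\C$; a general existence theory is posed there as the main analytic question. Orbits of compact groups give further geodesics \cite{Pac}, and Li \cite{Li} discusses the relation with moduli spaces in Floer theory. In this paper we construct geodesics with prescribed endpoints, sharpen the convexity theorem, and show how far its consequences extend.

\paragraph{Existence of geodesics.} Let $G$ be a holomorphic quadratic form on $TM$. We call a submanifold \textit{spacelike} if $\re G$ is positive definite on it. Its \textit{angle} is the maximum of $|\arg G(v,v)|$ over its non-zero tangent vectors. Spacelike submanifolds are totally real. Our first main result, proved in Section \ref{s:bvp}, consists of the following statements.
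\begin{itemize}
\item If $M$ is Stein, or compact and Kobayashi hyperbolic, each homotopy class of spacelike paths between two submanifolds contains exactly one $C^1$ geodesic. It is $C^k$ if the endpoints have angle less than $\pi/(k+1)$ (Theorem \ref{thm:main}).
\item In any complex manifold, and for any finite $k$, each point of $\TRL$ has a $C^1$-neighbourhood any two of whose points are joined by a $C^k$ geodesic (Theorem \ref{thm:local}).
\item For $n\geq2$ the threshold $\pi/(k+1)$ is optimal for every $k\geq1$. There are submanifolds, arbitrarily close in $C^\infty$, which no smooth geodesic joins (Proposition \ref{prop:sharp}).
\end{itemize}
The first statement is not perturbative. For instance, any two graphs of slope less than $1$ over the real torus in $(\C/2\pi\Z)^n$ are joined by a geodesic, and the constant $1$ cannot be increased. No analyticity, transversality or Lagrangian condition is needed. The failure of smoothness parallels the theorem of Lempert and Vivas \cite{LV} for K\"ahler potentials.

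\paragraph{A log-convex functional.} Our second main result, Theorem \ref{thm:convex}, says that $\log\Vol_J$ is convex along all $C^1$ geodesics exactly when $\Ric\leq0$. For $n\geq2$, convexity of $\Vol_J$ already forces $\Ric\leq0$.

For smooth geodesics, log-convexity can also be extracted from the second variation formula in \cite{LP}. Pacini \cite{Pac} proved it for group orbits and invariant metrics, with a converse for torus actions. We use his argument by subharmonicity of the volume density, which appears for $n=1$ in \cite{LP,Mac}. Here it is applied at the regularity at which geodesics exist, and the converse requires no symmetry.

\paragraph{Consequences for minimal Lagrangian submanifolds.} In a negative K\"ahler--Einstein (KE) manifold the critical points of $\Vol_J$ are the minimal Lagrangians. They are isolated \cite{LP2} and, when embedded, calibrated in a small neighbourhood \cite{Gol}. Imagi \cite{Ima} proved global uniqueness under Floer-theoretic hypotheses. In Section \ref{s:critical} we prove the following.
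\begin{itemize}
\item In the setting of Theorem \ref{thm:main}, for any K\"ahler metric with $\Ric<0$, each connected component of the space of spacelike submanifolds contains at most one critical point, and such a point minimizes $\Vol_J$ there. These components do not depend on the metric.
\item For each $n\geq2$ there are compact negative KE manifolds in which a single space $\TRL$ contains any prescribed number of embedded minimal Lagrangian tori, together with tori of arbitrarily small volume.
\end{itemize}
Thus the global uniqueness and minimization in $\TRL$ which convexity suggests are false. Goldstein \cite{Gol} found a null-homotopic \emph{immersed} minimal Lagrangian sphere, and expressed the hope that \emph{embedded} minimal Lagrangians minimize volume in their homotopy class. The second statement shows that they need not.

\paragraph{Holomorphic discs.} We first solve a nonlinear Riemann--Hilbert problem on the disc; see \cite{Weg} for the classical theory. Replacing geodesics by families of discs is an idea of Donaldson \cite{Don} in the setting of K\"ahler potentials, and is suggested in \cite[Section 6.2]{LP}. The form $G$ gives both transversality and compactness. We then stretch the disc to a strip. The exponential weights used in this step are modelled on the theory of centre manifolds for elliptic equations in cylinders, initiated by Kirchg\"assner \cite{Kir}.

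\paragraph{Open problems.} We do not treat non-integrable $J$, for which \eqref{eq:geod} still makes sense. Nor do we decide whether a minimal Lagrangian in a negative KE manifold minimizes volume in its Hamiltonian isotopy class: the Lagrangian homotopies in Section \ref{s:critical} are only regular homotopies.

\section{The space of spacelike submanifolds}

We regard $TM$ as a holomorphic bundle on which $i$ acts as $J$. Norms refer to an auxiliary Hermitian metric, and $c,C$ denote positive constants. We write
$$\Sigma:=\{z=s+it:\ 0\leq t\leq1\}$$
and identify $\Sigma\cup\{\pm\infty\}$ conformally with the closed unit disc $D$.

\subsection{Geodesics and holomorphic strips}\label{ss:strips}

Since we will need geodesics of finite regularity, we begin by fixing terminology.

\begin{definition}
Fix smooth totally real immersions $\bar\iota_0,\bar\iota_1$ representing $L_0,L_1$. A \emph{path} from $L_0$ to $L_1$ is a family $(\iota_t)_{t\in[0,1]}$ of totally real $C^1$ immersions, continuous in the $C^1$ topology, with $\iota_0=\bar\iota_0$ and $\iota_1=\bar\iota_1\circ\psi$ for an orientation-preserving $C^1$ diffeomorphism $\psi$. A \emph{homotopy} is a continuous family of such pairs $(\iota,\psi)$.

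For $k\geq1$, a path is a \emph{$C^k$ geodesic} if $(t,x)\mapsto\iota_t(x)$ is $C^k$ and solves \eqref{eq:geod} for a $C^k$ vector field $X$.
\end{definition}

Paths and homotopies can be approximated by smooth ones, and sufficiently close paths are homotopic.

Given a $C^1$ geodesic, let $\phi_s$ be the flow of $X$. As observed in \cite{LP}, equation \eqref{eq:geod} says that the maps
\begin{equation}\label{eq:strips}
u_x:\Sigma\to M,\qquad u_x(s+it):=\iota_t(\phi_s(x))
\end{equation}
are holomorphic. For $v\in T_xL$, the derivative $\xi_v:=\iota_{t*}\phi_{s*}v$ of $u_x$ with respect to $x$ is a holomorphic section of $u_x^*TM$, being a locally uniform limit of difference quotients. Along the two edges of $\Sigma$ it is tangent to $L_0$ and $L_1$. These are smooth, so by elliptic regularity $u_x$ and $\xi_v$ are smooth on $\Sigma$, and all their $z$-derivatives are continuous in $x$.

\subsection{Spacelike submanifolds}

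\begin{definition}
We say $M$ is \emph{admissible} if it has a continuous plurisubharmonic exhaustion function and every holomorphic map $\C\to M$ with relatively compact image is constant.
\end{definition}

Stein manifolds and compact Kobayashi hyperbolic manifolds are admissible. We use two consequences of admissibility. First, by the maximum principle, the holomorphic discs with boundary in a given compact set all lie in one compact set. Second, by Brody's lemma \cite{Bro}, for each compact $K\subset M$ there is $C$ such that
\begin{equation}\label{eq:brody}
|f'(0)|\leq C/r\quad\text{for every holomorphic }f:\{|z|<r\}\to K.
\end{equation}

\begin{definition}
Fix a holomorphic section $G$ of $\mathrm{Sym}^2T^*M$. An immersion of $L$ is \emph{spacelike} if $\re G(v,v)>0$ for all its non-zero tangent vectors $v$. Its \emph{angle} is $\max|\arg G(v,v)|\in[0,\pi/2)$. We denote by $\cS$ the space of smooth oriented spacelike submanifolds.
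\end{definition}

The condition is $C^1$-open. It implies total reality because $G(Jv,Jv)=-G(v,v)$. We will exploit it through the following form of the maximum principle.

\begin{lem}\label{lem:max}
Let $f$ be continuous on $\Sigma$, holomorphic in the interior, and $O(e^{b|s|})$ for some $b<\pi$. Then
\begin{equation}\label{eq:poisson}
\re f(i/2)=\int_{\partial\Sigma}\frac{\re f}{2\cosh\pi s}\,|ds|.
\end{equation}
If $\re f\geq0$ on $\partial\Sigma$, then $\re f\geq0$ on $\Sigma$. If in addition $\re f$ vanishes at an interior point, or $f=O(|z-z_0|^2)$ at some $z_0\in\partial\Sigma$, then $\re f\equiv0$.
\end{lem}

\begin{proof}
By the Phragm\'en--Lindel\"of principle, $\re f$ is the Poisson integral of its boundary values. This gives the first two claims. The last follows from the strong maximum principle and Hopf's lemma.
\end{proof}

\section{Holomorphic discs}

In this section $M$ is admissible and $G$ is fixed. Our goal is to solve the analogue of the boundary value problem in which $\Sigma$ is replaced by $D$.

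A \textit{boundary condition} is a smooth family $(j_z)_{z\in\partial D}$ of spacelike immersions of $L$. It is \textit{contractible} if it can be smoothly deformed, through boundary conditions, to one independent of $z$. A \textit{solution} is a pair of smooth maps $u:D\to M$ and $y:\partial D\to L$ such that:
\begin{itemize}
\item $u$ is holomorphic and $u(z)=j_z(y(z))$ on $\partial D$;
\item the totally real subbundle $E_z:=j_{z*}T_{y(z)}L$ of $u^*TM|_{\partial D}$ has Maslov index zero.
\end{itemize}

We use standard facts from \cite[Appendices B and C]{MS}. The operator $\bar\partial$ on $u^*TM$ with boundary values in $E$ satisfies the usual elliptic estimates, and is Fredholm of index $n$ plus the Maslov index. Holomorphic maps into a compact set, with bounded gradients and smoothly convergent totally real boundary conditions, subconverge in $C^\infty_{\rm loc}$ up to the boundary. Dependence of the boundary condition on $z$ is handled by passing to graphs. Immersed conditions cause no difficulty, because a gradient bound makes the lifts $y$ uniformly Lipschitz.

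We have no energy bound, so we must exclude all bubbles, including those of infinite area.

\begin{lem}\label{lem:bubble}
Let $v$ be a smooth holomorphic map from the closed upper half-plane to $M$, with relatively compact image, bounded derivative, and boundary on a spacelike submanifold. Then $v$ is constant.
\end{lem}

\begin{proof}
The function $q:=G(v',v')$ is bounded and holomorphic, with $\re q\geq0$ on $\R$. If $v$ is not constant then $v'$ does not vanish identically on $\R$, so $\re q>0$ on some interval. The Poisson formula gives $\re q(it)\geq c/t$ for $t\geq1$. On the other hand \eqref{eq:brody} gives $|q(it)|\leq C/t^2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:discs}
Fix $z_0\in\partial D$. For each contractible boundary condition and each $x\in L$ there is exactly one solution $(u_x,y_x)$ with $y_x(z_0)=x$. It depends smoothly on $x$ and on the boundary condition. For every $z\in D$, the map $x\mapsto u_x(z)$ is a spacelike immersion.
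\end{prop}

\begin{proof}
Let $(u,y)$ be a solution and let $\xi\not\equiv0$ be a holomorphic section of $u^*TM$ with boundary values in $E$. The harmonic function $\re G(\xi,\xi)$ is non-negative on $\partial D$ and not identically zero there, so it is positive in the interior. If it vanished at a boundary point then so would $\xi$. Then $G(\xi,\xi)$ would vanish to second order, contradicting Hopf's lemma. Hence
\begin{equation}\label{eq:positive}
\re G(\xi,\xi)>0\quad\text{on }D.
\end{equation}
Evaluation at $z_0$ is therefore injective on $\ker\bar\partial$. Since the index is $n$, the operator $\bar\partial$ is surjective and evaluation is an isomorphism from its kernel to $E_{z_0}$.

Now let $(j^\lambda)_{\lambda\in[0,1]}$ be a family of boundary conditions with $j^0$ independent of $z$, and let $\mathcal M$ be the set of triples $(\lambda,u,y)$ with $(u,y)$ a solution for $j^\lambda$. By the implicit function theorem, $\mathcal M$ is a manifold and
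$$\mathcal M\to[0,1]\times L,\qquad(\lambda,u,y)\mapsto(\lambda,y(z_0))$$
is a local diffeomorphism.

All these discs lie in one compact set. Suppose their gradients were unbounded, and rescale a sequence about points where the gradient is maximal. A subsequence converges to a non-constant holomorphic map with bounded derivative. It is defined either on $\C$, or on a half-plane with boundary on a spacelike submanifold. Admissibility excludes the first case and Lemma \ref{lem:bubble} the second. Thus $\mathcal M$ is compact and the above map is a covering.

For $\lambda=0$, Lemma \ref{lem:bubble} and a Cayley transform show that the solutions are exactly the constants. The covering therefore has one sheet. The last assertion follows from \eqref{eq:positive}.
\end{proof}

\section{The boundary value problem}\label{s:bvp}

We can now state our main existence result.

\begin{thm}\label{thm:main}
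Let $M$ be admissible, let $G$ be a holomorphic section of $\mathrm{Sym}^2T^*M$, and let $L_0,L_1\in\cS$ have angle at most $\alpha_0<\pi/2$. Every homotopy class of spacelike paths from $L_0$ to $L_1$ contains exactly one $C^1$ geodesic. Its submanifolds have angle at most $\alpha_0$, and it is of class $C^k$ whenever $(k+1)\alpha_0<\pi$.
\end{thm}

The proof occupies Sections \ref{ss:trunc}--\ref{ss:unique}. Fix a smooth spacelike path $\kappa_t$ in the given class, and let $\alpha<\pi/2$ be the largest angle along it.

\subsection{A truncated problem}\label{ss:trunc}

For a smooth function $\tau:\R\to[0,1]$, define immersions along $\partial\Sigma$ by
$$j_s:=\kappa_0,\qquad j_{s+i}:=\kappa_{\tau(s)}.$$
If $\tau$ has compact support this is a boundary condition on $D$, contractible through the functions $\lambda\tau$. Let $(u^\tau_x,y^\tau_x)$ be its solution with $y(0)=x$. We want to let $\tau$ tend to $1$.

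Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\tau_R(s):=\chi(|s|-R)$ for $R\geq2$. Let $\cA$ be the set of compactly supported $\tau$ with $\sup|\tau^{(m)}|\leq\sup|\chi^{(m)}|$ for all $m$. It is convex and translation invariant. Its closure $\overline\cA$ in $C^\infty_{\rm loc}$ is compact and contains the constants $\lambda=\lim_{R\to\infty}\lambda\tau_R$, for $\lambda\in[0,1]$.

\begin{lem}\label{lem:compact}
Let $\cU$ be the closure of $\{(\tau,u^\tau_x,y^\tau_x):\tau\in\cA,\ x\in L\}$ in the $C^\infty_{\rm loc}$ topology on $\Sigma$. Then $\cU$ is compact and invariant under translation in $s$.
\end{lem}

\begin{proof}
A translate of a solution is a solution for the translated $\tau$. All the images lie in one compact set. In the metric of $\Sigma$, $|du^\tau_x|$ tends to zero at infinity, so it attains its maximum. The rescaling argument of Proposition \ref{prop:discs} bounds this maximum uniformly, and compactness follows.
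\end{proof}

In particular every $z$-derivative of $u$ and $y$ is bounded, uniformly over $\Sigma$ and $\cU$.

\subsection{A linear estimate}

Let $(\tau,u,y)\in\cU$. For sections defined over $\Sigma$ or its edges, set
$$\|\eta\|_{m,b}:=\sup\,e^{-b|s|}\sum_{l\leq m}|\nabla^l\eta|.$$
For a section $\eta$ of $u^*TM$, let $\eta^\perp$ be the component of $\eta|_{\partial\Sigma}$ orthogonal to $E$. The next result says that growth rates between $\alpha$ and $\pi-\alpha$ lie in a spectral gap, uniformly over $\cU$.

\begin{prop}\label{prop:linear}
Let $\alpha<b<b'<\pi-\alpha$ and $m\geq1$. There is $C$ such that, for all $(\tau,u,y)\in\cU$, every smooth holomorphic section $\eta=O(e^{b|s|})$ of $u^*TM$ satisfies
$$\|\eta\|_{m,b'}\leq C\big(|\eta(0)|+\|\eta^\perp\|_{m+2,b}\big).$$
\end{prop}

\begin{proof}
For $\beta\in(\alpha,\pi-\alpha)$ put $a:=|\pi/2-\beta|$ and
$$\varrho_\beta(z):=\big(\cosh a(z-i/2)\big)^{\pm2},$$
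where the sign is that of $\pi/2-\beta$. On $\Sigma$, $|\varrho_\beta|$ is comparable to $e^{(\pi-2\beta)|s|}$ and $|\arg\varrho_\beta|\leq a<\pi/2-\alpha$. On $E$ we have $|\arg G(v,v)|\leq\alpha$ and $|G(v,v)|\geq c|v|^2$. Hence
\begin{equation}\label{eq:coercive}
\re\big(\varrho_\beta\,G(\eta,\eta)\big)\geq e^{(\pi-2\beta)|s|}\big(c|\eta|^2-C|\eta^\perp|^2\big)\quad\text{on }\partial\Sigma.
\end{equation}
The function $\varrho_{b'}G(\eta,\eta)$ has growth rate at most $\pi-2b'+2b<\pi$. Applying \eqref{eq:poisson} to it gives
\begin{equation}\label{eq:L2}
\int_{\partial\Sigma}|\eta|^2e^{-2b'|s|}\,|ds|\leq C\big(|\eta(i/2)|^2+\|\eta^\perp\|_{0,b}^2\big).
\end{equation}

The curvature of $u^*TM$ is uniformly bounded. So $\log|\eta|+At^2$, and hence $e^{At^2}|\eta|$, is subharmonic for a uniform constant $A$. Since $b<\pi$, it follows that $|\eta|$ is at most $e^A$ times the Poisson integral of its boundary values. The Poisson kernels of $\Sigma$ are integrable against $e^{b'|s|}$, uniformly in $t$, because $b'<\pi$. By Young's inequality, \eqref{eq:L2} therefore also holds with the integral taken over $\Sigma$. Elliptic estimates on unit squares, which are uniform by Lemma \ref{lem:compact}, now give
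\begin{equation}\label{eq:interior}
\|\eta\|_{m,b'}\leq C\big(|\eta(i/2)|+\|\eta^\perp\|_{m+2,b}\big).
\end{equation}

It remains to prove that $|\eta(i/2)|\leq C(|\eta(0)|+\|\eta^\perp\|_{3,b})$. If not, there are elements of $\cU$ and sections $\eta_\nu$ with $|\eta_\nu(i/2)|=1$ and $|\eta_\nu(0)|+\|\eta_\nu^\perp\|_{3,b}\to0$. By Lemma \ref{lem:compact} and \eqref{eq:interior}, a subsequence converges to a locally Lipschitz holomorphic section $\eta=O(e^{b'|s|})$ along an element of $\cU$. It satisfies $|\eta(i/2)|=1$, $\eta(0)=0$ and $\eta^\perp=0$. Choose $\beta\in(b',\pi-\alpha)$. Lemma \ref{lem:max} applies to $\varrho_\beta G(\eta,\eta)$, which is $O(|z|^2)$ at $0$, so its real part vanishes. By \eqref{eq:coercive}, $\eta=0$ on $\partial\Sigma$. Thus $\eta\equiv0$, a contradiction.
\end{proof}

\subsection{Existence and regularity}\label{ss:exist}

\begin{lem}\label{lem:limit}
The map $(\tau,x)\mapsto(\tau,u^\tau_x,y^\tau_x)$ extends to a homeomorphism $\overline\cA\times L\to\cU$.
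\end{lem}

\begin{proof}
Fix $\alpha<b<b'<\pi-\alpha$. Join $\tau^0,\tau^1\in\cA$ by the segment $\tau^\lambda$. The section $\eta:=\partial_\lambda u^{\tau^\lambda}_x$ is holomorphic and smooth on $D$, hence bounded. It vanishes at $0$ and lies in $E$ on the lower edge. On the upper edge,
$$\eta=j_{z*}\partial_\lambda y+(\tau^1-\tau^0)\,\dot\kappa_{\tau^\lambda}(y).$$
Proposition \ref{prop:linear} bounds $|\eta|$, and hence $|\partial_\lambda y|$, by $Ce^{b'|s|}\|\tau^1-\tau^0\|_{3,b}$. It likewise bounds the first derivatives in $x$ by $Ce^{b'|s|}$.

Since $b>0$, the norm $\|\cdot\|_{3,b}$ induces the topology of $\overline\cA$. Our map therefore extends continuously to $\overline\cA\times L$, for the topology of locally uniform convergence. By Lemma \ref{lem:compact} the extension is continuous in $C^\infty_{\rm loc}$ and has image $\cU$. Its inverse is $(\tau,u,y)\mapsto(\tau,y(0))$.
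\end{proof}

\begin{lem}\label{lem:reg}
Let $k\geq1$ and $(k+1)\alpha<\pi$. For all $\tau\in\overline\cA$, the maps $u^\tau_x$ and $y^\tau_x$ are $C^k$ in $x$. Their derivatives of order at most $k$ in $x$ and of any order in $z$ are continuous in $(\tau,x,z)$. For each $z\in\Sigma$, the map $x\mapsto u^\tau_x(z)$ is a spacelike immersion.
\end{lem}

\begin{proof}
We work in a coordinate ball of $L$, and first treat $k=1$, which is always allowed. For $\tau\in\cA$, the section $\eta_p:=\partial u^\tau_x/\partial x_p$ is bounded and satisfies $\eta_p(0)=\partial\kappa_0/\partial x_p$ and $\eta_p^\perp=0$. By Proposition \ref{prop:linear}, $\|\eta_p\|_{m,b}$ is uniformly bounded for each $m$ and each $b>\alpha$.

As $(\tau_\nu,x_\nu)\to(\tau,x)\in\overline\cA\times L$, these sections subconverge in $C^\infty_{\rm loc}$. Any limit satisfies the same conditions and bounds, so it is unique by Proposition \ref{prop:linear} applied to the difference of two limits. Hence $\eta_p$ extends continuously to $\tau\in\overline\cA$, which proves the $C^1$ statement.

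Let $\xi$ be the derivative of $u^\tau_x$ in a non-zero direction of $T_xL$. Taking $\alpha<b<\pi/2$, we may apply Lemma \ref{lem:max} to $G(\xi,\xi)$. As in \eqref{eq:positive} we find $\re G(\xi,\xi)>0$ on $\Sigma$, so the immersions are spacelike.

In particular $G$ is non-degenerate on the union of the images of the elements of $\cU$. This union is compact by Lemma \ref{lem:compact}. Near it, $G$ has a holomorphic Levi-Civita connection $\nabla^G$. For $\tau\in\cA$ and $I=(p_1,\dots,p_l)$ with $l\leq k$, set
$$\eta_I:=\nabla^G_{p_l}\cdots\nabla^G_{p_2}\eta_{p_1}.$$
This is a bounded holomorphic section of $u^*TM$. Define $y_I$ in the same way, using any connection on $L$. Differentiating $u=j_z(y)$ gives
\begin{equation}\label{eq:chain}
\eta_I=j_{z*}y_I+P_I\quad\text{on }\partial\Sigma.
\end{equation}
Here $P_I$ is a sum of multilinear expressions in $y_{I_1},\dots,y_{I_r}$ with $r\geq2$ and $|I_1|+\dots+|I_r|=l$, whose coefficients are smooth functions of $(\tau(s),y)$.

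We claim that $\|\eta_I\|_{m,b}$ and $\|y_I\|_{m,b}$ are uniformly bounded for each $m$ and each $b>l\alpha$. By induction on $l$, these bounds hold for $P_I$, and so for $\eta_I^\perp=P_I^\perp$. The value $\eta_I(0)$ is determined by $u^\tau_x(0)=\kappa_0(x)$. Since $l\alpha<\pi-\alpha$, Proposition \ref{prop:linear} applies with $b<b'$ arbitrarily close to $l\alpha$. This bounds $\eta_I$, and then \eqref{eq:chain} bounds $y_I$.

By induction, $\eta_I(0)$ and $\eta_I^\perp$ extend continuously to $\tau\in\overline\cA$. The uniqueness of limits, proved as for $l=1$, shows that $\eta_I$ and $y_I$ do too. The result follows.
\end{proof}

We now construct the geodesic. Take $\tau\equiv\lambda$ constant and drop it from the notation. The translate of $(\tau,u_x,y_x)$ by $s$ lies in $\cU$ and has the same $\tau$. Lemma \ref{lem:limit} therefore gives
$$u_x(z+s)=u_{y_x(s)}(z),\qquad y_x(z+s)=y_{y_x(s)}(z).$$
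Thus $\phi_s(x):=y_x(s)$ is a flow, generated by the $C^k$ vector field $X(x):=\partial_sy_x(0)$. The spacelike immersions $\iota_t(x):=u_x(it)$ satisfy \eqref{eq:strips}, so they solve \eqref{eq:geod}.

We have $\iota_0=\kappa_0$ and $\iota_1=\kappa_\lambda\circ\psi^\lambda$, where $\psi^\lambda(x):=y_x(i)$. Each $\psi^\lambda$ is a local diffeomorphism, since $\iota_1$ is an immersion. It depends continuously on $\lambda$ and $\psi^0=\mathrm{id}$, so it is an orientation-preserving diffeomorphism.

For $\lambda=1$ we obtain a spacelike geodesic from $L_0$ to $L_1$, of class $C^k$ whenever $(k+1)\alpha<\pi$. Following the geodesic with parameter $\lambda$ by the path $(\kappa_t\circ\psi^\lambda)_{t\in[\lambda,1]}$ gives a homotopy between it and $\kappa$. Finally, Lemma \ref{lem:max} applied to $e^{\pm i(\pi/2-\alpha_0)}G(\xi_v,\xi_v)$ shows that all its submanifolds have angle at most $\alpha_0$.

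\subsection{Uniqueness}\label{ss:unique}

Let $\iota$ be any spacelike $C^1$ geodesic homotopic to $\kappa$, with flow $\phi_s$ and strips $u_x$. Fix $x\in L$. We show that $u_x$ is the strip $\lim_{R\to\infty}u^{\tau_R}_x$ constructed above.

\paragraph{A comparison estimate.} Consider a smooth family $(j^\lambda)_{\lambda\in[0,1]}$ of contractible boundary conditions. Assume that they equal $\kappa_0$ on the lower edge and for large $|s|$, and that they parametrize $L_1$ on the upper edge for $|s|\leq R-1$. Assume also that, uniformly in $R$, they lie in a compact set, satisfy $\re G(v,v)\geq c|v|^2$ on their tangent spaces, and have $|\partial_\lambda j^\lambda|\leq C$.

Let $u^\lambda$ be the solutions through $x$, and put $\eta:=\partial_\lambda u^\lambda$ and $q:=G(\eta,\eta)$. The function $q$ is bounded and has a double zero at $0$. Cauchy's theorem for $q/\sinh^2(\pi z/2)$ gives
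$$\int_\R\frac{\re q(s)}{\sinh^2(\pi s/2)}\,ds=-\int_\R\frac{\re q(s+i)}{\cosh^2(\pi s/2)}\,ds.$$
On the lower edge $\re q\geq c|\eta|^2$. On the upper edge $\re q\geq-C|\eta^\perp|^2$, where $\eta^\perp$ is uniformly bounded and vanishes for $|s|\leq R-1$. Integrating in $\lambda$, we obtain
\begin{equation}\label{eq:compare}
\int_{-1}^1\mathrm{dist}\big(u^0(s),u^1(s)\big)^2\,ds\leq Ce^{-\pi R}.
\end{equation}

\paragraph{Truncating the geodesic.} Let $f_R:\Sigma\to\Sigma$ be the holomorphic map with $f_R(0)=0$ whose imaginary part is $0$ on the lower edge and $\tau_R$ on the upper edge. It is smooth on $D$, and $f_R(z)\to z$ locally uniformly near the lower edge. The disc $v_R:=u_x\circ f_R$ has upper boundary values
$$v_R(s+i)=\iota_{\tau_R(s)}(\gamma(s)),\qquad\gamma(s):=\phi_{\re f_R(s+i)}(x).$$
Since $\iota$ is only $C^1$, we must find a smooth boundary condition which $v_R$ satisfies.

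Choose, independently of $R$, a smooth path $\kappa'$ which is $C^1$-close to $\iota$, and a smooth spacelike homotopy $\kappa^\lambda$ from $\kappa$ to $\kappa'$. Choose a smooth curve $\tilde\gamma$, uniformly close to $\gamma$, such that the points $p(s):=\kappa'_{\tau_R(s)}(\tilde\gamma(s))$ equal $v_R(s+i)$ for $|s|\leq R-1$ and for $|s|\geq R+2$. This is possible because there $v_R(s+i)$ is a smooth curve on $L_1$ or $L_0$.

Extend the small vector $\exp_{p(s)}^{-1}v_R(s+i)$ to a vector field $W_s$, using radial parallel transport and a fixed cut-off. Put $\Psi^\lambda_s:=\exp(\lambda W_s)$. If $\kappa'$ is close enough to $\iota$, then $\Psi^\lambda_s$ is $C^1$-close to the identity, uniformly in $R$. The two families of upper boundary conditions
$$\kappa^\lambda_{\tau_R(s)}\qquad\text{and}\qquad\Psi^\lambda_s\circ\kappa'_{\tau_R(s)}$$
then satisfy the hypotheses of \eqref{eq:compare}.

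The first family starts at the condition solved by $u^{\tau_R}_x$ and ends where the second starts. The second ends at a condition satisfied by $v_R$. The Maslov index of $v_R$ is zero: the sections $\xi_v\circ f_R$ trivialize $v_R^*TM$, and on the boundary their real span is close to $E$. So $v_R$ is the solution through $x$.

Applying \eqref{eq:compare} twice and letting $R\to\infty$, we find that $u_x=\lim u^{\tau_R}_x$ on $[-1,1]$. Both maps are holomorphic, so they agree on $\Sigma$.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We have proved existence, uniqueness and the bound on the angle. Suppose $(k+1)\alpha_0<\pi$. Smoothing the geodesic gives a path $\kappa$ in the same class whose largest angle $\alpha$ satisfies $(k+1)\alpha<\pi$. Section \ref{ss:exist} then produces a $C^k$ geodesic, which by uniqueness is the original one.
\end{proof}

\subsection{The local problem in an arbitrary complex manifold}

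Let $M$ now be any complex manifold and let $L_*\in\TRL$. Extend a parametrization of $L_*$ to a local diffeomorphism from a neighbourhood of the zero section of its normal bundle, and pull back $J$. We call such a neighbourhood a \textit{tube} around $L_*$. Geodesics in a tube project to geodesics in $M$.

\begin{thm}\label{thm:local}
For every $L_*\in\TRL$ and $k\geq1$ there are a tube $N$ and a $C^1$-neighbourhood of $L_*$ such that any two submanifolds in this neighbourhood are joined by exactly one $C^1$ geodesic in $N$. This geodesic is of class $C^k$.
\end{thm}

\begin{proof}
By a theorem of Range and Siu \cite{RS}, the totally real zero section $L$ has a Stein neighbourhood $N$ whose holomorphic functions are dense in $C^1(L)$. Choose a holomorphic map $F:N\to\C^m$ whose restriction to $L$ is $C^1$-close to an embedding of $L$ in $\R^m$. Set $G:=F^*\sum dz_p^2$.

Fix $\epsilon<\tan\frac{\pi}{2k+2}$. For a good enough approximation the following holds for every $\iota$ in a small connected $C^1$-neighbourhood of the zero section: $F\circ\iota$ is an embedding, and all its chords and tangent vectors $w$ satisfy $|\im w|\leq\epsilon|\re w|$. Since
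\begin{equation}\label{eq:slope}
w\cdot w=|\re w|^2-|\im w|^2+2i\re w\cdot\im w,
\end{equation}
such an $\iota$ is spacelike with angle at most $2\arctan\epsilon<\pi/(k+1)$. Theorem \ref{thm:main} gives existence.

Let $u_x,u'_x$ be the strips of two geodesics in $N$ with the same endpoints. The function $w:=F\circ u_x-F\circ u_x'$ is bounded, vanishes at $0$, and satisfies $\re(w\cdot w)\geq c|w|^2$ on $\partial\Sigma$. By Lemma \ref{lem:max}, $w=0$ on $\partial\Sigma$. Hence $u_x=u'_x$ on $\partial\Sigma$, and so on $\Sigma$.
\end{proof}

\subsection{Example: graphs over the torus}\label{ss:torus}

Let $T^n:=(\R/2\pi\Z)^n$ and let $B\subseteq\R^n$ be open and convex. Then $M:=T^n+iB$ is Stein. Take $G:=\sum dz_p^2$. By \eqref{eq:slope}, the graph $\{x+iY(x)\}$ of a map $Y:T^n\to B$ is spacelike exactly when its \textit{slope} $\sup|dY|$, measured in the operator norm, is less than $1$. Its angle is then at most $2\arctan\sup|dY|$.

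These maps $Y$ form a convex set. Hence any two graphs of slope less than $\tan\frac{\pi}{2k+2}$ are joined by a $C^k$ geodesic. We now show that this constant is optimal, including the constant $1$ for $k=1$.

\begin{prop}\label{prop:sharp}
Let $n\geq2$, $k\geq1$ and $\delta>0$. In $(\C/2\pi\Z)^n$ there are two smooth graphs of slope less than $\tan\frac{\pi}{2k+2}+\delta$, isotopic to $T^n$ through totally real graphs, which are not joined by any $C^k$ geodesic. Moreover, every $C^\infty$-neighbourhood of $T^n$ contains two graphs not joined by a smooth geodesic.
\end{prop}

\begin{proof}
Set $\alpha:=\pi/(k+1)$ and $a:=\tan(\alpha/2)\leq1$. Choose a smooth odd $2\pi$-periodic function $p$ with $|p'|\leq1$, $p(x)=x$ near $0$, and $p>0$ on $(0,\pi)$. Choose a smooth $\beta\geq0$ on $\R/2\pi\Z$, not identically zero and supported in $(0,\pi)$. For small $\epsilon>0$ put
\begin{align*}
Y_0&:=\big(-ap(x_1),\ ap(x_2),\ 0,\dots,0\big),\\
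Y_1&:=\big(ap(x_1),\ -ap(x_2)+\epsilon\beta(x_1),\ 0,\dots,0\big).
\end{align*}
The slopes are at most $a+\epsilon\sup|\beta'|$. The matrices $dY_0,dY_1$ are triangular, so the graphs of $\lambda Y_0$ and $\lambda Y_1$ are totally real for all real $\lambda$. Suppose a $C^k$ geodesic, with vector field $X$, joins the graphs of $Y_0$ and $Y_1$.

Lift its strips to $\C^n$. They grow at most linearly. Their coordinates $z_3,\dots,z_n$ are real on $\partial\Sigma$, hence constant. So $X$ is tangent to $\{x_3=\dots=x_n=0\}$ and we may assume $n=2$.

We claim that every bounded smooth holomorphic strip with edges on the two graphs is one of the strips $u_x$. Let $(d_1,d_2)$ be its difference from the $u_x$ with the same value at $0$. On $\partial\Sigma$ we have $|\im d_1|\leq|\re d_1|$, so Lemma \ref{lem:max} applied to $d_1^2$ gives $d_1=0$. Then $|\im d_2|\leq|\re d_2|$ on $\partial\Sigma$, so $d_2=0$ as well. Thus the lower edge of any such strip is an orbit of $X$.

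Let $w_1$ map $\Sigma$ conformally onto the lens $\{0<x<\pi,\ |y|\leq ap(x)\}$, sending $-\infty$ to $0$ and $+\infty$ to $\pi$. Near $0$ the lens is a sector of angle $\alpha$. By Schwarz reflection,
$$w_1(z)=c_1e^{\alpha(z-i/2)}\big(1+O(e^{\pi s})\big)\quad\text{as }s\to-\infty,$$
with $c_1>0$, and the expansion may be differentiated. The maps $(0,0)$, $(-w_1(z),0)$ and $(0,w_1(i-z))$ are strips of the above kind. Their lower edges show that $X(0)=0$ and $dX(0)=\mathrm{diag}(\alpha,-\alpha)$. Since $X$ is $C^k$, the local unstable manifold of $0$ is a $C^k$ graph $x_2=\varphi(x_1)$. The second strip shows that $\varphi(x_1)=0$ for $x_1\leq0$.

We now find the other half of the unstable manifold. Let $g$ be the bounded holomorphic function on $\Sigma$ with $g(-\infty)=0$ and
$$\im g(s)=0,\qquad\im g(s+i)=\epsilon\cos(\alpha/2)\,e^{\alpha s}\beta\big(\re w_1(s+i)\big).$$
These data are non-negative, compactly supported and not identically zero. Reflection and Hopf's lemma in the variable $e^{\pi z}$ give $g=c_2e^{\pi z}+O(e^{2\pi s})$ as $s\to-\infty$, with $c_2>0$.

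The function $w_2:=e^{-\alpha(z-i/2)}g$ is bounded by $C\epsilon$, so for small $\epsilon$ it stays in the region where $p(x_2)=x_2$. By construction, $\im w_2=a\re w_2$ on the lower edge and $\im w_2=-a\re w_2+\epsilon\beta(\re w_1)$ on the upper edge. Hence $(w_1,w_2)$ is another strip. Since $\pi-\alpha=k\alpha$, along its lower edge $x_1$ and $x_2$ are asymptotic to positive multiples of $e^{\alpha s}$ and $e^{k\alpha s}$ as $s\to-\infty$. Therefore $\varphi(x_1)/x_1^k$ has a positive limit as $x_1\downarrow0$. This is impossible for a $C^k$ function which vanishes for $x_1\leq0$.

For the last assertion keep $p$ and $\beta$ fixed, and let $k\to\infty$ and $\epsilon\to0$.
\end{proof}

\section{Log-convexity of the {\boldmath $J$}-volume}

Assume now that $M$ is K\"ahler. We first recall some definitions from \cite{LP}. The $J$-volume form of a totally real immersion $\iota$ is given on positive bases by
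$$\vol_J[\iota](v_1,\dots,v_n):=|\iota_*v_1\wedge\dots\wedge\iota_*v_n|,$$
where the product and the norm are taken in $K_M^{-1}=\Lambda^n_\C TM$. Its integral is $\Vol_J$. This is at most the Riemannian volume, with equality exactly for Lagrangians.

Normalizing the same product gives a unit section $e$ of $\iota^*K_M^{-1}$. For smooth $\iota$, the \textit{Maslov form} $\vartheta$ is defined by $\nabla e=i\vartheta\otimes e$. The critical points of $\Vol_J$ are called \textit{$J$-minimal}. They are characterized by $\vartheta=0$, and in a negative KE manifold they are exactly the minimal Lagrangians \cite[Theorem 2.4]{LP2}.

\begin{thm}\label{thm:convex}
Along any $C^1$ geodesic the function $V(t):=\Vol_J(L_t)$ is smooth, and
\begin{equation}\label{eq:logconvex}
(\log V)''\geq-\frac1V\int_L\Ric(\iota_{t*}X,\iota_{t*}X)\vol_J[\iota_t].
\end{equation}
Furthermore, conditions {\rm(a)} and {\rm(b)} below are equivalent. If $n\geq2$ they are also equivalent to {\rm(c)}.
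\begin{itemize}
\item[\rm(a)] $\Ric\leq0$.
\item[\rm(b)] $\log\Vol_J$ is convex along every $C^1$ geodesic, in every space $\TRL$.
\item[\rm(c)] $\Vol_J$ is convex along every real analytic geodesic of tori.
\end{itemize}
\end{thm}

\begin{proof}
Fix a volume form $\mu$ on $L$ and define $h(z,x)$ by $\vol_J[\iota_t\circ\phi_s]=e^h\mu$. If $\mu(v_1,\dots,v_n)=1$, then $e^h$ is the norm of $\sigma:=\xi_{v_1}\wedge\dots\wedge\xi_{v_n}$. This is a nowhere-vanishing holomorphic section of $u_x^*K_M^{-1}$, so
$$h_{ss}+h_{tt}=-\Ric(\partial_su_x,\partial_su_x).$$
For every $s$ we have $V(t)=\int_Le^h\mu$. By Section \ref{ss:strips} we may differentiate in $z$ under the integral sign. Applying $\partial_t$ and $\partial_s^2+\partial_t^2$ at $s=0$ gives
\begin{equation}\label{eq:variations}
V'=\int_Lh_t\vol_J,\qquad V''=\int_L\big(h_s^2+h_t^2-\Ric(\iota_{t*}X,\iota_{t*}X)\big)\vol_J.
\end{equation}
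Since $(V')^2\leq V\int_Lh_t^2\vol_J$, we obtain \eqref{eq:logconvex}. Hence (a) implies (b), which clearly implies (c).

Suppose $L_t$ is smooth. Then $\sigma=e^he$ gives $\nabla_s\sigma=(h_s+i\vartheta(X))\sigma$. Using $\nabla_t\sigma=i\nabla_s\sigma$, we find
\begin{equation}\label{eq:maslov}
h_t=-\vartheta(X).
\end{equation}
Also, by definition, $h_s$ is the divergence of $X$ with respect to $\vol_J$.

Now let $n\geq2$ and suppose $\Ric(v,v)>0$ for some $v\in T_pM$. Choose holomorphic coordinates centred at $p$ in which $v=i(1,-1,0,\dots,0)$, and consider the tori $T_r:=\{z_l=re^{i\theta_l}\}$. The Maslov form of $T_r$ is $\sum d\theta_l$ plus the restriction of a fixed smooth $1$-form. Its kernel at $(r,\dots,r)$ therefore contains vectors $v_r$ tending to $v$ as $r\to0$. Fix $r$ such that $\Ric(v_r,v_r)>0$.

Choose coordinates $x$ on $T_r$, centred at $(r,\dots,r)$, with $\vol_J=dx_1\cdots dx_n$ and $\partial_1=v_r$ at the origin. Given a non-zero $f_0\in C^\infty_c(\R^n)$, put
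$$f:=\delta^2f_0(x_1/\delta,x_2/\delta^2,x_3/\delta,\dots,x_n/\delta),\qquad X:=(\partial_2f)\partial_1-(\partial_1f)\partial_2.$$
Then $X$ is divergence-free and equals $(\partial_2f_0)\partial_1+O(\delta)$. By \eqref{eq:maslov}, the second integral in \eqref{eq:variations} equals
$$\delta^{n+1}\Big(-\Ric(v_r,v_r)\int_{\R^n}(\partial_2f_0)^2+O(\delta)\Big).$$
This is negative for small $\delta$, and it remains negative when $X$ is replaced by a $C^1$-close real analytic field. The holomorphic extension of that field has a flow $\Phi_z$ for small complex $z$. Then $\iota_t:=\Phi_{it}|_{T_r}$ is a real analytic geodesic with $V''(0)<0$. So (c) implies (a).

Finally let $n=1$, and suppose the curvature $K$ is positive at $p$. In a holomorphic normal coordinate the circles $|z|=e^{-t}$ form a geodesic, and
$$\log V+t=\log2\pi-\tfrac14K(p)e^{-2t}+o(e^{-2t}).$$
A convex function cannot tend to a finite limit from below as $t\to\infty$. So (b) implies (a).
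\end{proof}

\begin{remark}
Along products of concentric circles in $\C^n$ the function $\log V$ is affine and takes every real value. Hence, if $F(\Vol_J)$ is convex whenever $\Ric\leq0$, then $F$ must be a convex function of the logarithm. In this sense (b) cannot be strengthened.
\end{remark}

\section{Critical points and minimal Lagrangians}\label{s:critical}

\subsection{Minimization and uniqueness}

Combining existence with convexity gives a statement in which geodesics no longer appear.

\begin{cor}\label{cor:min}
Let $M$ be an admissible K\"ahler manifold with $\Ric\leq0$, and let $G$ be a holomorphic section of $\mathrm{Sym}^2T^*M$. If $L_0\in\cS$ is $J$-minimal, then $L_0$ minimizes $\Vol_J$ on its connected component of $\cS$. If $\Ric<0$, the minimum is strict and $L_0$ is the only $J$-minimal submanifold in that component.
\end{cor}

\begin{proof}
Let $L_1\neq L_0$ lie in the same component. Theorem \ref{thm:main} joins them by a geodesic, necessarily with $X\not\equiv0$. By \eqref{eq:variations} and \eqref{eq:maslov}, $V'(0)=0$ and $V''\geq0$, so $V(1)\geq V(0)$. If $\Ric<0$ then $V''>0$, so $V(1)>V(0)$ and $V'(1)>0$. Hence the Maslov form of $L_1$ is not zero.
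\end{proof}

For example, take any negative KE metric on the domain $T^n+iB$ of Section \ref{ss:torus}, with no symmetry or completeness assumed. At most one graph of slope less than $1$ is a minimal Lagrangian, and it has smaller Riemannian volume than every other such graph.

\subsection{Counterexamples in the whole of {\boldmath $\TRL$}}

On a compact hyperbolic surface, a closed geodesic is unique and length-minimizing in its homotopy class. We conclude by showing that this is special to $n=1$. In particular, no weaker notion of geodesic can extend Corollary \ref{cor:min} to all of $\TRL$ in compact negative KE manifolds.

\begin{thm}
For all $n\geq2$ and $d\geq2$ there are a compact negative KE manifold of dimension $n$ and a space $\TRL$ of tori in it which contains:
\begin{itemize}
\item $d$ distinct embedded totally geodesic Lagrangian tori, no two of which are joined by a $C^1$ geodesic;
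\item embedded Lagrangian tori of arbitrarily small volume.
\end{itemize}
All these tori are homotopic through Lagrangian immersions. If $n\geq4$ they are also isotopic through totally real embeddings.
\end{thm}

\begin{proof}
We begin with $n=2$. Consider the real polynomial
$$P(y,z):=\tfrac1{2i}\big((y+i)^3(z+i)^4-(y-i)^3(z-i)^4\big).$$
Cayley transforms turn the equation $P=0$ into $\eta^3\zeta^4=1$, and $\RP^1$ into the unit circle. So for each $y\in\RP^1$ there are four roots $z$, all simple and in $\RP^1$. The real zero set $\Gamma$ is a single circle, because $3$ and $4$ are coprime.

Let $Q(w,y,z)$ be a real polynomial of tridegree $(2,3,4)$ close to $(1+w^2)P(y,z)$, and set
$$Z:=\{Q(x^d,y,z)=0\}\subset\CP^1\times\CP^1\times\CP^1.$$
The polynomials $Q(x^d,y,z)$ span a linear system without base points, and the real ones are Zariski dense in it. By Bertini's theorem we may assume $Z$ is smooth. Its canonical bundle is the restriction of $\mathcal O(2d-2,1,2)$, which is ample. So $Z$ has a unique KE metric with Einstein constant $-1$, by the theorem of Aubin and Yau.

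By the Lefschetz theorem, $Z$ is simply connected and $\pi_2(Z)\to\pi_2((\CP^1)^3)$ is onto. Since $\mathcal O(2d-2,1,2)$ has degree $1$ on the second factor, $c_1:\pi_2(Z)\to\Z$ is onto.

For $l=0,\dots,d-1$, the anti-holomorphic involution $(x,y,z)\mapsto(e^{2\pi il/d}\bar x,\bar y,\bar z)$ preserves $Z$. By uniqueness of the KE metric it is an isometry. Its fixed set $L_l$ is thus a totally geodesic Lagrangian, as in \cite{Bry}.

Let $\gamma_l:=e^{\pi il/d}\RP^1$ and let $\varpi:Z\to\CP^1\times\CP^1$ be the projection to $(x,y)$. On $\gamma_l$ we have $x^d\in\RP^1$, where the quadratic form $1+w^2$ has no zeros. If $Q$ is close enough to $(1+w^2)P$, then over $\gamma_l\times\RP^1$ the four roots $z$ remain real and simple. Hence
$$L_l=\varpi^{-1}(\gamma_l\times\RP^1)\cong\gamma_l\times\Gamma,$$
and $\varpi$ is a local biholomorphism along $L_l$. The $L_l$ are therefore distinct embedded tori. Each is the transverse preimage of a null-homologous torus, so it is null-homologous in $Z$.

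We now use the Gromov--Lees theorem \cite{Lees,EM}: two Lagrangian immersions of a closed manifold are homotopic through Lagrangian immersions if their differentials are homotopic through fibrewise injective bundle maps with Lagrangian image. After trivializing the tangent bundle of $T^2$, such a bundle map is, up to homotopy, a map from $T^2$ to the unitary frame bundle $\mathrm{Fr}$ of $Z$. Consider the exact sequence
$$0=\pi_2(U(2))\to\pi_2(\mathrm{Fr})\to\pi_2(Z)\xrightarrow{\ c_1\ }\Z\to\pi_1(\mathrm{Fr})\to1.$$
It shows that $\mathrm{Fr}$ is simply connected and that $\pi_2(\mathrm{Fr})$ injects into $\pi_2(Z)=H_2(Z;\Z)$. So a map $T^2\to\mathrm{Fr}$ factors up to homotopy through the sphere, and is null-homotopic if its projection to $Z$ is null-homologous.

It follows that all null-homologous Lagrangian tori in $Z$ are homotopic through Lagrangian immersions. These include the $L_l$, and arbitrarily small product tori in a Darboux chart.

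For $n>2$, take the product of $Z$ with $n-2$ compact surfaces of curvature $-1$, and the product of each torus with a simple closed geodesic in each surface. In all dimensions, a $C^1$ geodesic between two of the minimal tori would have $V'(0)=V'(1)=0$ and $V''>0$, which is impossible.

Finally let $n\geq4$. Let $f_\lambda:T^2\to Z$ be a generic homotopy of totally real immersions between two of the embedded tori. The triples $(\lambda,x,x')$ with $x\neq x'$ and $f_\lambda(x)=f_\lambda(x')$ form a compact $1$-manifold. Since $n-2\geq2$, a generic small family $g_\lambda:T^2\to\R^{n-2}$ with $g_0=g_1=0$ has $g_\lambda(x)\neq g_\lambda(x')$ for all such triples. Identify a collar of each closed geodesic holomorphically with a neighbourhood of $\R/\Z$ in $\C/\Z$. The maps
$$(x,\theta)\mapsto\big(f_\lambda(x),\ \theta+ig_\lambda(x)\big)$$
are then embeddings. Their differentials are block triangular with totally real diagonal blocks, so they are totally real.
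\end{proof}

\end{document}
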